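\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\Het}{H^{2}_{\acute{e}t}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}

\title{A fixed point proof of Jang's theorem\\ on the automorphisms of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jang showed that the automorphism group of a K3 surface of finite height in odd characteristic $p$ acts on the transcendental cycles through a finite group, and that this group acts faithfully on the two-forms if its order is prime to $p$. We give a short proof, valid in every positive characteristic, which needs neither the Tate conjecture nor a crystalline period map. It rests on the observation that every automorphism acts with finite order on the space of liftings that preserve the N\'eron--Severi group. We then recover Jang's congruence criteria for the height and the Artin invariant.
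\end{abstract}

\section{Introduction}

Let $Y$ be a complex projective K3 surface with transcendental lattice $T(Y)$. By the Lefschetz $(1,1)$ theorem, no non-zero class in $T(Y)$ is orthogonal to the holomorphic two-form. Nikulin deduced that the action of an automorphism on the two-form determines its action on $T(Y)$, and that $\Aut(Y)$ acts on both through the same finite cyclic group, \cite{Ni}.

Now let $X$ be a K3 surface of finite height over an algebraically closed field $k$ of characteristic $p>0$, with Picard number $\rho(X)$. Fix a prime $l\neq p$, and let $T_l(X)$ be the orthogonal complement of $NS(X)$ in $\Het(X,\Z_l)$. We consider the two representations
$$\chi_{l,X}:\Aut(X)\to O(T_l(X)),\qquad \rho_X:\Aut(X)\to GL(H^0(X,\Omega^2_{X/k}))=k^*.$$
We write $\phi$ for the Euler function and $\Phi_N$ for the $N$-th cyclotomic polynomial. Our purpose is to give a simple proof of the following.

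\medskip
\noindent THEOREM \ref{main}.
The group $\im\chi_{l,X}$ is finite, and $\rho_X$ factors through a surjection
$p_{l,X}:\im\chi_{l,X}\to\im\rho_X$ whose kernel is a $p$-group. In particular $p_{l,X}$ is bijective when $p$ does not divide $|\im\chi_{l,X}|$. In all cases $\im\rho_X$ is cyclic, and its order $N$ satisfies $\phi(N)\mid 22-\rho(X)$.
\medskip

For odd $p$ this is due to Jang. In \cite{J1}, Proposition 3.6, he derives the finiteness from the liftings of Lieblich and Maulik, \cite{LM}. The bijectivity and the divisibility are Theorem 3.10 and Corollary 3.11 there. They are proved for $k=\overline{\F}_p$, using the Tate conjecture, the semisimplicity of Frobenius and the slopes of crystalline cohomology. The work closest to ours is his later paper \cite{J2}, which treats all $k$ of odd characteristic by lifting the automorphism and applying Nikulin's result. That proof starts from the finiteness in its crystalline form. It establishes a local Torelli theorem for the crystalline period map, deduces a criterion for lifting an automorphism, and finds an invariant Hodge line in the part of slope greater than $1$.

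We keep the idea of lifting from \cite{J2}, but we obtain the lifting from the finiteness argument itself. Applied to all liftings at once, that argument shows that an automorphism $\alpha$, even one of infinite order, acts with finite order on the formal polydisc of liftings which preserve $NS(X)$. Some power $\alpha^{p^r}$ then acts with order prime to $p$, so it has a fixed point, and a fixed point is a lifting of $\alpha^{p^r}$. Passing to this power loses nothing, because $k^*$ has no $p$-torsion. Thus the whole theorem follows from the facts which both earlier proofs already needed for their preliminary finiteness step. We recall these facts in Section 2 and give the proof in Section 3. The prime $2$ needs no special treatment.

Section 4 is not used in that proof. There we recover the other principal results of \cite{J1}: the supersingular analogue of the theorem, the list of eigenvalues, and the determination of the height and the Artin invariant by the class of $p$ modulo $N$. No reduction to finite fields is needed.

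\section{Liftings of K3 surfaces of finite height}

In this section and the next, $X$ is a K3 surface of finite height over $k$, and $W$ is the ring of Witt vectors of $k$. We use three known results, labelled (A), (B) and (C). We also use the vanishing of global vector fields on $X$, \cite{RS}. It implies that only finitely many automorphisms of $X$ fix a given ample class.

\medskip
\noindent\textbf{(A)} (\cite{LM}, Proposition 4.1.) \emph{The deformations of $X$ over Artin local $W$-algebras to which all line bundles of $X$ extend are pro-represented by a ring $R\simeq W[[t_1,\dots,t_d]]$, where $d=20-\rho(X)$.}
\medskip

Indeed, all deformations form a smooth space of relative dimension $20$, on which a basis of $NS(X)$ imposes $\rho(X)$ equations, \cite{De}. Their differentials are independent, because $c_1:NS(X)\otimes k\to H^1(X,\Omega^1_{X/k})$ is injective, \cite{GK}, Proposition 10.3. This is our only use of finite height.

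By a \emph{point} we mean a local $W$-homomorphism $s:R\to W$, that is, an element of $(pW)^d$. By Grothendieck's existence theorem, a point gives a smooth projective lifting $\cX_s/W$. Every line bundle on $X$ extends to $\cX_s$, and ample ones extend to ample ones.

The group $\Aut(X)$ acts on the $W$-algebra $R$, by changing the identification of the closed fiber of a deformation with $X$. If $\alpha$ fixes $s$, it lifts to $\cX_s\otimes W/p^n$ for every $n$. These liftings are unique, as $X$ has no vector fields, so they are compatible and $\alpha$ lifts to $\cX_s$. Conversely, suppose $\alpha$ lifts to $\cX_s\otimes W'$ for a discrete valuation ring $W'$ which is a finite extension of $W$. Then $\alpha$ fixes the composite $R\to W\subset W'$, so it fixes $s$.

The geometric generic fiber of $\cX_s$ descends to a countable algebraically closed field. Embedding this field in $\C$, we get a complex K3 surface $Y_s$ with the same Picard group and the same automorphism group. Specialization of line bundles is injective, and here it is also surjective. Together with smooth proper base change, this gives identifications
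$$NS(Y_s)=NS(X),\qquad T(Y_s)\otimes\Z_l=T_l(X),$$
which are equivariant for the automorphisms of $\cX_s\otimes W'$.

\medskip
\noindent\textbf{(B)} (The complex Torelli theorem; see \cite{Hu}, Chapters 7 and 14.) \emph{Let $Y$ be a complex projective K3 surface. Suppose an isometry of $NS(Y)$ is trivial on $NS(Y)^*/NS(Y)$ and takes some ample class to an ample class. Then it is induced by an automorphism of $Y$ which is trivial on $T(Y)$.}

\medskip
\noindent\textbf{(C)} (Matsusaka--Mumford, \cite{MM}.) \emph{Consider a smooth projective family of K3 surfaces over a discrete valuation ring. If an automorphism of the generic fiber takes one relatively ample class to another, it extends to an automorphism of the family.}

\section{The representations on transcendental cycles and two-forms}

For a single lifting, the comparison of automorphism groups by means of (B) and (C) is due to Lieblich and Maulik, \cite{LM}, Sections 2 and 6. What matters below is that the exponent $|C|$ does not depend on the lifting.

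\begin{prop}\label{finite}
The group $\im\chi_{l,X}$ is finite, and every automorphism of $X$ acts on $R$ with finite order.
\end{prop}

\begin{proof}
The kernel $C$ of $\Aut(X)\to O(NS(X))$ is a finite normal subgroup. Hence the automorphisms which centralize $C$ and act trivially on the finite group $NS(X)^*/NS(X)$ form a subgroup $G$ of finite index in $\Aut(X)$.

Let $\alpha\in G$ and let $s$ be any point. If $L$ is ample on $X$, then $L$ and $\alpha^*L$ extend to ample bundles on $\cX_s$. By (B), some automorphism of $Y_s$ acts as $\alpha$ does on $NS(X)$ and acts trivially on $T(Y_s)$. By (C), it extends to $\cX_s\otimes W'$ for a finite extension $W'$. Its restriction to $X$ has the form $\alpha\kappa$ with $\kappa\in C$. Thus
$$\chi_{l,X}(\alpha\kappa)=1\qquad\text{and}\qquad \alpha\kappa\ \text{ fixes }\ s.$$
The first property shows that $\chi_{l,X}(G)\subset\chi_{l,X}(C)$, so $\im\chi_{l,X}$ is finite. The second shows that $\alpha^{|C|}=(\alpha\kappa)^{|C|}$ fixes $s$. This holds for every $s$, and a power series which vanishes on $(pW)^d$ is zero. Therefore $\alpha^{|C|}$ acts trivially on $R$. Finally, every automorphism of $X$ has a positive power in $G$.
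\end{proof}

The next lemma is Cartan's classical linearization argument.

\begin{lem}\label{fixed}
A $W$-algebra automorphism of $R$ of finite order $n$ prime to $p$ fixes a point.
\end{lem}

\begin{proof}
The ring $W$ contains $1/n$ and the $n$-th roots of unity, so the maximal ideal $\mathfrak m$ of $R$ is a direct sum of eigenspaces. Choose eigenvectors $u_1,\dots,u_d\in\mathfrak m$ whose classes form a basis of $\mathfrak m/(pR+\mathfrak m^2)$. Then $R=W[[u_1,\dots,u_d]]$, and the point $u_1=\dots=u_d=0$ is fixed.
\end{proof}

\begin{prop}\label{cyclo}
Let $\alpha\in\Aut(X)$. Then $\rho_X(\alpha)$ has finite order $N$, and for some $r\geq0$ the characteristic polynomial of $\chi_{l,X}(\alpha^{p^r})$ is a positive power of $\Phi_N$.
\end{prop}

\begin{proof}
By Proposition \ref{finite}, some power $\beta=\alpha^{p^r}$ acts with finite order prime to $p$ on both $R$ and $T_l(X)$. By Lemma \ref{fixed}, $\beta$ lifts to some $\cX_s$. The lifted automorphism multiplies a generator of $H^0(\cX_s,\Omega^2_{\cX_s/W})$ by a unit $\xi\in W$ which reduces to $\rho_X(\alpha)^{p^r}$. The two-form $\omega$ of $Y_s$ lies in $T(Y_s)\otimes\C$, so $\xi$ is a root of unity of order $N$ prime to $p$. Its reduction has the same order $N$, and so does $\rho_X(\alpha)$.

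We finish with Nikulin's argument. For $x\in T(Y_s)$,
$$\bigl(\Phi_N(\beta^*)x,\ \omega\bigr)=\Phi_N(\xi^{-1})\,(x,\omega)=0.$$
By the Lefschetz $(1,1)$ theorem, $\Phi_N(\beta^*)x\in NS(Y_s)\cap T(Y_s)=0$. Since $\Phi_N$ is irreducible over $\Q$, the characteristic polynomial of $\beta^*$ on the non-zero lattice $T(Y_s)$ is a power of $\Phi_N$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a K3 surface of finite height over an algebraically closed field of characteristic $p>0$. The group $\im\chi_{l,X}$ is finite, and $\rho_X$ factors through a surjection
$p_{l,X}:\im\chi_{l,X}\to\im\rho_X$ whose kernel is a $p$-group. In particular $p_{l,X}$ is bijective when $p$ does not divide $|\im\chi_{l,X}|$. In all cases $\im\rho_X$ is cyclic, and its order $N$ satisfies $\phi(N)\mid 22-\rho(X)$.
\end{thm}

\begin{proof}
The finiteness is in Proposition \ref{finite}, and the rest is read off from Proposition \ref{cyclo}. If $\chi_{l,X}(\alpha)=1$, the cyclotomic polynomial there is $\Phi_1$, so $\rho_X(\alpha)=1$. This defines $p_{l,X}$. If $\rho_X(\alpha)=1$, then $\chi_{l,X}(\alpha)^{p^r}$ is unipotent and of finite order, hence trivial. So the kernel is a $p$-group. The finite subgroup $\im\rho_X$ of $k^*$ is cyclic. Choosing $\alpha$ so that $\rho_X(\alpha)$ generates it, we see that $\deg\Phi_N$ divides the rank of $T_l(X)$.
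\end{proof}

\section{Eigenvalues, the height and the Artin invariant}

From now on $p$ is odd and $X$ is any K3 surface over $k$. We fix $\alpha\in\Aut(X)$ and put $\zeta=\rho_X(\alpha)$. By Serre duality, $\alpha$ acts on $H^2(X,\cO_X)$ by $\zeta^{-1}$. Let $H=H^2_{cris}(X/W)$, and let $T_{cris}(X)$ be the orthogonal complement of $NS(X)$ in $H$. The Lefschetz trace formula for the powers of $\alpha$ shows that $\alpha$ has the same characteristic polynomial on $H$ and on $\Het(X,\Q_l)$, with rational coefficients. The same then holds for $T_{cris}(X)$ and $T_l(X)$.

\begin{rem}
Theorem \ref{main} holds with $T_{cris}(X)$ in place of $T_l(X)$. Indeed, the automorphism $\alpha\kappa$ in the proof of Proposition \ref{finite} is trivial on $T_{cris}(X)$, by the comparison with the de Rham cohomology of the lifting, \cite{BO2}. So $\Aut(X)$ has finite image on $T_{cris}(X)$ as well. Two representations with finite images and equal characteristic polynomials have the same kernel.
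\end{rem}

We attach to $X$ an integer $m$ and a representation $E$ of $\Aut(X)$ of dimension $2m$ over $k$, using the following standard facts.

Suppose $X$ has finite height $h$. Then $D=H^2(X,W\cO_X)$ is a free $W$-module of rank $h$. Its Verschiebung $V$ is injective, with $D/VD=H^2(X,\cO_X)$ and $V^hD=pD$, \cite{AM}. Moreover $D\oplus D^*$ is equivariantly a direct summand of $T_{cris}(X)$, \cite{Il}, II.7.2. We put $m=h$ and $E=(D\oplus D^*)\otimes_W k$.

Suppose $X$ is supersingular. Then $\rho(X)=22$, \cite{Ma}, \cite{Ch}, \cite{MP}; this is the only case of the Tate conjecture used in this paper. We have $NS(X)^*/NS(X)\simeq\F_p^{2\sigma}$, where $\sigma$ is the Artin invariant. We put $m=\sigma$ and $E=(NS(X)^*/NS(X))\otimes k$, with its non-degenerate discriminant form and the map $f=1\otimes\mathrm{Frob}$. The subspace $Q=H/(NS(X)\otimes W)$ of $E$ satisfies $Q=Q^\perp$ and contains no non-zero $f$-stable subspace, \cite{Og}. By Mazur's theorem, \cite{BO1}, Theorem 8.26, the kernel of $H\to H^2(X,\cO_X)$ consists of the classes whose image under Frobenius lies in $pH$. This gives an equivariant isomorphism $Q/(Q\cap f^{-1}Q)\simeq H^2(X,\cO_X)$.

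In the next lemma, the computation for finite height is that of \cite{J1}. The basis in the supersingular case is due to Ogus, \cite{Og}, and the relation $\zeta^{p^\sigma}=\zeta^{-1}$ to Nygaard, \cite{Ny}. The last assertion is the supersingular analogue of Theorem \ref{main}, which is \cite{J1}, Proposition 3.1.

\begin{lem}\label{eigen}
Counted with multiplicity, the eigenvalues of $\alpha$ on $E$ are $\zeta^{\pm p^{-i}}$, $0\leq i<m$. If $X$ has finite height, then $\zeta^{p^h}=\zeta$. If $X$ is supersingular, then $\zeta^{p^\sigma}=\zeta^{-1}$, and $\alpha$ is trivial on $E$ if and only if $\zeta=1$.
\end{lem}

\begin{proof}
Let $X$ have finite height. The map $V^i$ is a $p^{-i}$-linear equivariant bijection from $D/VD$ to $V^iD/V^{i+1}D$, so $\alpha$ acts on the latter by $\zeta^{-p^{-i}}$. For $0\le i<h$ these are the graded pieces of $D/pD$, and $D^*$ contributes the inverse eigenvalues. For $i=h$ we get $pD/pVD\simeq D/VD$, whence $\zeta^{p^h}=\zeta$.

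Let $X$ be supersingular, and put $Q_i=Q\cap f^{-1}Q\cap\dots\cap f^{-i}Q$. The map $f^i$ embeds $Q_i/Q_{i+1}$ in the line $Q_0/Q_1$. If $Q_i=Q_{i+1}$, then $Q_i$ is $f$-stable, hence zero. So $\dim Q_i=\sigma-i$ for $i\leq\sigma$. Let $e$ span the $\alpha$-stable line $Q_{\sigma-1}$. The vectors
$$e_i=f^{\sigma-1-i}e\in Q_i\setminus Q_{i+1}\qquad(0\leq i<\sigma)$$
form a basis of $Q$ consisting of eigenvectors. Since $e_0=f^ie_i$ has eigenvalue $\zeta^{-1}$, the eigenvalue of $e_i$ is $\zeta^{-p^{-i}}$. The quotient $E/Q\simeq Q^*$ contributes the inverses.

The vector $fe_0$ is not in $Q=Q^\perp$. It is orthogonal to $e_0,\dots,e_{\sigma-2}$, because $fQ$ is isotropic. Hence $(fe_0,e_{\sigma-1})\neq0$, and comparing eigenvalues gives $\zeta^{p^\sigma+1}=1$. Finally, if $\zeta=1$, then $\alpha$ is trivial on $Q$. So $(\alpha^*-1)E$ is an $f$-stable subspace of $Q^\perp=Q$, and it is zero. The converse is clear.
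\end{proof}

\begin{thm}[\cite{J1}, Theorem 3.9]\label{list}
Let $\xi\in W$ be the Teichm\"uller representative of $\zeta$. The $2m$ numbers $\xi^{\pm p^{-i}}$, $0\leq i<m$, occur with multiplicity among the eigenvalues of $\alpha$
\begin{enumerate}
\item[(1)] on $T_{cris}(X)$ and $T_l(X)$, if $X$ has finite height and $\chi_{l,X}(\alpha)$ has order prime to $p$;
\item[(2)] on $H$ and $\Het(X,\Q_l)$, if $X$ is supersingular and $\alpha$ has finite order prime to $p$.
\end{enumerate}
\end{thm}

\begin{proof}
The space $E$ is a quotient of $T_{cris}(X)\otimes_W k$ when the height is finite, and of $NS(X)^*\otimes k$ otherwise. So the characteristic polynomial on $E$ divides the reduction of the characteristic polynomial in question. The roots of the latter polynomial are roots of unity of order prime to $p$, so they are the Teichm\"uller representatives of their reductions. Now apply Lemma \ref{eigen}.
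\end{proof}

Cases (a) and (b) of the next theorem give Corollaries 4.3 and 4.4 of \cite{J1}.

\begin{thm}\label{invariant}
Suppose $\zeta$ has order $N>2$, and let $n$ be the order of $p$ in $(\Z/N)^*$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\rho(X)\geq22-\phi(N)$.
\item[(b)] $\alpha$ has finite order prime to $p$, and a primitive $N$-th root of unity is a simple eigenvalue of $\alpha$ on $\Het(X,\Q_l)$.
\item[(c)] $NS(X)$ contains an $\alpha$-stable sublattice $S$ of discriminant prime to $p$, and the characteristic polynomial of $\alpha$ on $S^\perp\subset\Het(X,\Q_l)$ is $\Phi_N$.
\end{enumerate}
If $-1$ is not a power of $p$ modulo $N$, then $X$ has height $n$. Otherwise $X$ is supersingular, and in cases (b) and (c) its Artin invariant is $n/2$.
\end{thm}

\begin{proof}
We first check that $\zeta$ is a simple eigenvalue on $E$, except possibly in case (a) with $X$ supersingular. Note that $p\nmid N$, so $\Phi_N$ is separable modulo $p$.

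In case (a) with finite height, Proposition \ref{cyclo} shows that some $\alpha^{p^r}$ has characteristic polynomial exactly $\Phi_N$ on $T_{cris}(X)$. So $\alpha^{p^r}$, and hence $\alpha$, has distinct eigenvalues on $E$. In case (b), all primitive $N$-th roots of unity are simple eigenvalues on $H$ by rationality, and we reduce modulo $p$ as in the proof of Theorem \ref{list}. In case (c), the characteristic polynomial on $E$ divides $\Phi_N$ modulo $p$. For finite height this follows from $T_l(X)\subset S^\perp$. For supersingular $X$ there is an orthogonal decomposition $NS(X)\otimes\Z_p=(S\otimes\Z_p)\oplus M$, and $E$ is a quotient of $M^*\otimes k$.

Now apply Lemma \ref{eigen}. If $X$ has finite height, then $n\mid h$. As $\zeta$ occurs only once among the $\zeta^{\pm p^{-i}}$ with $0\leq i<h$, we must have $h=n$, and $-1$ cannot be a power of $p$ modulo $N$. If $X$ is supersingular, then $p^\sigma\equiv-1$ modulo $N$. Thus $n\mid2\sigma$, and the eigenvalues on $E$ are the $\zeta^{p^{-i}}$ with $0\leq i<2\sigma$. When $\zeta$ is simple, this forces $n=2\sigma$.
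\end{proof}

\begin{cor}[\cite{J1}, Theorem 4.7]
Let $Y$ be a complex projective K3 surface with an automorphism which acts on the two-form with order $N>2$, and suppose $T(Y)$ has rank $\phi(N)$. Take a smooth projective model of $Y$, with this automorphism and $NS(Y)$, over a localization of the ring of integers of a number field. Let $X$ be a geometric fiber of characteristic $p\nmid 2N\operatorname{disc}NS(Y)$, and let $n$ be the order of $p$ modulo $N$. If $-1$ is a power of $p$ modulo $N$, then $X$ is supersingular of Artin invariant $n/2$. Otherwise $X$ has height $n$.
\end{cor}

\begin{proof}
Since $p\nmid N$, the automorphism acts with order $N$ on the two-form of $X$. Its characteristic polynomial on $T(Y)$ is $\Phi_N$. So case (c) of Theorem \ref{invariant} applies with $S=NS(Y)$.
\end{proof}

\end{document}
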